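\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath,times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\ind}[1]{\mathrel{\mathop{\ooalign{$\smile$\cr\hidewidth\raise.7ex\hbox{$|$}\hidewidth}}\displaylimits_{#1}}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Pm}{\mathcal{P}^-}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\TV}{\subseteq_{TV}}
\newcommand{\PPe}{{\bf P_e}}

\title{Countable PMOP implies PMOP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

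\begin{abstract}
If a countable, superstable theory has prime models over independent pairs of countable models, then it has constructible models over all stable systems of models, of any size and shape. No form of NDOP or NOTOP is assumed. Superstability cannot be dropped: for each $m<\omega$ there is a small, stable theory with NOTOP that has constructible models over all independent pairs of size at most $\aleph_m$, but no prime model over some pair of size $\aleph_{m+1}$.
\end{abstract}

\section{Introduction}

The structure half of Shelah's Main Gap depends on a canonical way of amalgamating independent models. Recall that $(M_0,M_1,M_2)$ is an \emph{independent triple} of models if $M_0\preceq M_1$, $M_0\preceq M_2$, and $M_1\ind{M_0}M_2$.

\begin{Definition}
A stable theory has \emph{PMOP} (prime models over pairs) if there is a constructible model over $M_1M_2$ for every independent triple of models. It has \emph{countable PMOP} if this holds for every independent triple of countable models.
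\end{Definition}

Countable PMOP says only that certain spaces of types have a dense set of isolated points. On its face, PMOP is much stronger. Building a constructible model over a triple of size $\aleph_1$ out of countable pieces requires solving a three-dimensional amalgamation problem. At $\aleph_2$ the problem is four-dimensional, and so on.

In Chapter XII of \cite{Shc}, Shelah solved all of these problems for superstable theories with NDOP and NOTOP. See \cite{Hart} for an exposition, and Fact~A.31 of \cite{BHHL} for the resulting equivalents of PMOP under NDOP. More recently, Laskowski and Ulrich \cite{LU} weakened NDOP to $\PPe$-NDOP, its restriction to a certain class of regular types. They showed that, for countable superstable theories, the conjunction of $\PPe$-NDOP and countable PMOP is equivalent to NOTOP and implies PMOP. Their route to PMOP is the principle V-DI, that every $V$-dominated type is isolated. They also show that V-DI fails whenever the theory has OTOP, so this route is closed for all remaining theories.

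Our first theorem is that no hypothesis on DOP or OTOP is needed.

\begin{Theorem}\label{main}
The following are equivalent for a countable, superstable theory $T$.
\begin{enumerate}
\item $T$ has countable PMOP;
\item There is a prime model over $M_1M_2$ for every independent triple of models;
\item $T$ has PMOP;
\item There is a constructible model over every stable system of models.
\end{enumerate}
\end{Theorem}

Since NOTOP implies countable PMOP, this contains the theorem of \cite{LU} that NOTOP implies PMOP. As (1) is a $\Pi^1_1$ condition on $T$, it also shows that PMOP is absolute for superstable theories.

The proof uses neither regular types nor orthogonality. In a system of dimension at least three, two different faces give two commuting groups of symmetries of a single space of types. The first group has dense orbits, which forces the second to act freely. By doubling the system we show that the second group has an open orbit on pairs of types. A free action with such an orbit must have an isolated point.

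The hypothesis that does matter is superstability. Without it, even NOTOP does not help.

\begin{Theorem}\label{example}
For every $m<\omega$ there is a complete, small, stable theory in a countable language such that:
\begin{enumerate}
\item Every model is $\aleph_0$-homogeneous, and the theory has NOTOP;
\item There is an atomic model over $M_1M_2$ for every independent triple of models;
\item There is a constructible model over $M_1M_2$ whenever $|M_1M_2|\le\aleph_m$;
\item There is an independent triple of size $\aleph_{m+1}$ with no prime model over $M_1M_2$.
\end{enumerate}
\end{Theorem}

Several ingredients are borrowed. Stable systems, and the induction that trades cardinality for dimension, are Shelah's \cite{Shc}. Theorem~\ref{main} is in the spirit of the redundancy of the excellence axiom for quasiminimal classes \cite{BHHKK}. The idea of using torsors indexed by tuples to make a property stop at a prescribed $\aleph_m$ is due to Hart and Shelah \cite{HS}. We use polynomial interpolation to link the torsors inside a stable theory.

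These results settle when PMOP transfers upward from countable models in the superstable case. They do not settle the larger problems behind this line of work, namely whether every superstable theory with OTOP is Borel complete, and Vaught's conjecture for superstable theories (see \cite{PT}).

\medskip
\centerline{\bf Throughout, $T$ is a complete, stable theory in a countable language.}
\medskip

Section~2 reduces the existence of constructible models to the case of countable systems. Section~3, the only place where superstability is used, proves Theorem~\ref{main}. Section~4 proves Theorem~\ref{example}. The standard facts we need are stated in the Appendix. We work in a monster model $\C$, and in Sections 2 and 3 we assume $T=T^{eq}$.

\section{Stable systems}

\begin{Definition}
A \emph{complex} is a non-empty family $I$ of finite sets that is closed under subsets. A subcomplex $J\subseteq I$ is \emph{full} if every $s\in I$ with $s\subseteq\bigcup J$ belongs to $J$. We write $\Pm(s)$ for the complex of proper subsets of $s$.

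A \emph{system} is a family $\Mbar=(M_s:s\in I)$ of models with $M_s\preceq M_t$ whenever $s\subseteq t$. Put $M_J=\bigcup_{s\in J}M_s$ and $M_{<s}=M_{\Pm(s)}$. The system is \emph{stable} if, for every non-empty $s\in I$,
$$M_s\ind{M_{<s}}\bigcup\{M_t:t\not\supseteq s\}.$$
An \emph{$n$-system} is a stable system indexed by $\Pm(s)$ for some $s$ of size $n$, usually $s=n=\{0,\dots,n-1\}$. For $n\ge2$, we say $T$ has \emph{$(\kappa,n)$-existence} if there is a constructible model over the union of every $n$-system of size at most $\kappa$.
\end{Definition}

A $2$-system is an independent triple, so countable PMOP is $(\aleph_0,2)$-existence. We use two ways of making new stable systems.

\begin{Lemma}\label{new}
Let $(M_s:s\in I)$ be a stable system.
\begin{enumerate}
\item If $I'$ is a complex and $f:I'\to I$ preserves intersections, then $(M_{f(s)}:s\in I')$ is stable.
\item Suppose $s\notin I$, $\Pm(s)\subseteq I$, and $M_s\supseteq M_{<s}$ is a model. If $M_s\ind{M_{<s}}M_I$, then adding $M_s$ gives a stable system indexed by $I\cup\{s\}$.
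\item The independence in (2) is automatic if $M_s$ is atomic over $M_{<s}$. Any construction sequence over $M_{<s}$ is also one over $M_I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), apply Fact~\ref{sys}(2) to $J=\Pw(f(s))$ and $K=\bigcup_{t\not\supseteq s}\Pw(f(t))$. Their intersection is $\bigcup_{t\subsetneq s}\Pw(f(t))$. Part (2) follows from Fact~\ref{sys}(1), listing $s$ last. For (3), $\Pm(s)$ is full in $I$, so Facts~\ref{sys}(3) and \ref{tv} apply.
\end{proof}

The next Proposition is Shelah's induction on cardinality. We include the proof because we need it for all stable theories, and one cardinal at a time.

\begin{Proposition}\label{step}
Let $\kappa$ be uncountable. If $T$ has $(\lambda,n)$-existence and $(\lambda,n+1)$-existence for all infinite $\lambda<\kappa$, then $T$ has $(\kappa,n)$-existence.
\end{Proposition}

\begin{proof}
Let $\Mbar$ be an $n$-system whose union $B$ has size $\kappa$. Call $X\subseteq B$ \emph{closed} if $X\cap M_s\preceq M_s$ for each $s$, and $X\ind{X\cap Z}Z$ whenever $Z$ is a union of some of the $M_s$. By local character, $B$ is the union of a continuous, increasing chain $(X_\alpha:\alpha<\kappa)$ of closed sets of size less than $\kappa$. Put $X_\kappa=B$ and $M^\alpha_s=X_\alpha\cap M_s$.

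\medskip\noindent{\bf Claim.} For $\alpha<\beta\le\kappa$, placing $M_s^\alpha$ at $s$ and $M_s^\beta$ at $s\cup\{*\}$, for all $s\in\Pm(n)$, gives a stable system.

\begin{proof}
Fix $s$. Put $D=\bigcup_{t\not\supseteq s}M_t$ and $D^\beta=D\cap X_\beta$. For non-empty $s$, closedness gives $M_s^\alpha\ind{M^\alpha_{<s}}M_{<s}$, so $M_s^\alpha\ind{M^\alpha_{<s}}D$ by transitivity. Thus $\Mbar^\alpha$ is stable, and likewise $\Mbar^\beta$. Next, for any $s$, closedness with $Z=M_s\cup D$ gives $X_\alpha\ind{M_s^\alpha D^\beta}M_s^\beta$. Combining this with the stability of $\Mbar^\beta$,
$$M_s^\beta\ind{M_s^\alpha M^\beta_{<s}}X_\alpha D^\beta.$$
Now apply Fact~\ref{sys}(1), listing the sets without $*$ first.
\end{proof}

In particular, $X_\alpha\TV X_\beta$. We build sequences $\bar c_\alpha$, $\alpha\le\kappa$, each extending the earlier ones, such that $\bar c_\alpha$ is a construction sequence over $X_\alpha$ and $N_\alpha=X_\alpha\cup\bar c_\alpha$ is a model. Each $\bar c_\alpha$ remains a construction sequence over every later $X_\beta$, so we may take unions at limit stages. We get $\bar c_0$ from $(|X_0|,n)$-existence. Given $\bar c_\alpha$, add $N_\alpha$ at the index $n$ to the system of the Claim for $\beta=\alpha+1$. By Lemma~\ref{new} this is an $(n+1)$-system of size less than $\kappa$, with union $X_{\alpha+1}\cup N_\alpha$. Extend $\bar c_\alpha$ by a construction of a model over this union. At the end, $N_\kappa$ is constructible over $B$.
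\end{proof}

\begin{Corollary}\label{all}
If $T$ has $(\aleph_0,n)$-existence for every $n\ge2$, then there is a constructible model over $M_I$ for every stable system $(M_s:s\in I)$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{step} and induction on $\kappa$, $T$ has $(\kappa,n)$-existence for all $\kappa$ and $n$. Well-order the finite subsets of $\bigcup I$ that are not in $I$, with smaller sets first. For each such $s$ in turn, choose $M_s$ constructible over $M_{<s}$. By Lemma~\ref{new}, the system stays stable, and the construction of $M_s$ is a construction over everything chosen earlier. The concatenation of these sequences is therefore a construction over $M_I$. The union of all the $M_s$ is directed, so it is a model.
\end{proof}

\section{Two commuting groups}

Our goal is to show that, for superstable $T$, $(\aleph_0,2)$-existence implies $(\aleph_0,n)$-existence for all $n$. Given a countable $n$-system $\Mbar$ with $n\ge3$, and $i<n$, write
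$$B=\bigcup\Mbar,\qquad F_i=M_{n\setminus\{i\}},\qquad \partial F_i=M_{<n\setminus\{i\}},\qquad B_i=\bigcup_{j\ne i}F_j.$$
We call the $F_i$ the \emph{faces} of $\Mbar$. Note that $B=B_i\cup F_i$ and $B_i\cap F_i=\partial F_i$. By Fact~\ref{sys}(3), $\partial F_i\TV B_i$. The set $\partial F_i$ is visibly the union of an $(n-1)$-system. So is $B_i$, by Lemma~\ref{new}(1) applied to $s\mapsto s\cup\{i\}$.

Call the face $F_i$ \emph{atomic} if it is atomic over $\partial F_i$. Our first Lemma lets us shrink a face to an atomic one.

\begin{Lemma}\label{peel}
Assume countable PMOP. Suppose $\partial F_i\subseteq F'\preceq F_i$ and there is an atomic model over $B'=B_i\cup F'$. Then there is an atomic model over $B$.
\end{Lemma}

\begin{proof}
Let $P$ be a countable atomic model over $B'$. As $F_i\ind{F'}B'$ and $F'$ is a model, $B'\TV B$. By Fact~\ref{tv}, $P$ is atomic over $B$ and $P\ind{B'}B$. Hence $P\ind{F'}F_i$, and there is an atomic model over $PF_i$. By transitivity it is atomic over $B$.
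\end{proof}

Suppose $F_i$ is atomic. Then the type over $\partial F_i$ of any tuple from $F_i$ implies its type over $B_i$. Thus every elementary permutation of $F_i$ fixing $\partial F_i$, extended by the identity on $B_i$, is an elementary permutation of $B$. Let $G_i$ be the group of these permutations, and let $G_i(b)$ be the pointwise stabilizer of a finite $b\subseteq B$. If $F_0$ and $F_1$ are both atomic, then $G_0$ and $G_1$ have disjoint supports, so \emph{they commute}.

For a formula $\theta(x,b)$, let $[\theta]\subseteq S(B)$ be the space of types containing it. The group $G_i(b)$ acts on $[\theta]$ by homeomorphisms.

\begin{Lemma}\label{orbits}
Suppose $F_i$ is atomic, $\theta(x,b)$ is a consistent formula over $B$, and no type in $[\theta]$ forks over $b$.
\begin{enumerate}
\item Every clopen subset of $[\theta]$ has a finite orbit under $G_i(b)$.
\item If $p,q\in[\theta]$ have the same restriction to $B_ib$, then $q$ is in the closure of the $G_i(b)$-orbit of $p$.
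\item If $T$ has $(\aleph_0,n-1)$-existence, then $\theta$ belongs to an isolated type over $B_ib$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $Z$ be the space of strong types over $b$ containing $\theta$. Taking non-forking extensions gives a continuous map $\pi:Z\to[\theta]$, which is onto by our hypothesis. It commutes with all automorphisms of $\C$ that fix $b$ and preserve $B$. The preimage of a clopen set is defined over $\acl(b)$, so it has finitely many conjugates over $b$.

(2) Choose $\varphi(x,a,c)\in q$ with $a$ from $F_i$ and $c$ from $B_i$. Let $b_0=b\cap F_i$ and $D=\partial F_i\cup b_0$. It suffices to find $a'$ from $F_i$ with $\tp(a'/D)=\tp(a/D)$ and $\varphi(x,a',c)\in p$. Indeed, $F_i$ is countable and atomic over $D$, so some $g\in G_i(b)$ then sends $a'$ to $a$, and $\varphi(x,a,c)\in gp$.

Let $e$ realize $p$, and let $d(y,z)$ be the $\varphi$-definition of $\stp(e/b)$, a formula over $\acl(b)$. Choose $\sigma\in\Aut(\C/B_ib)$ sending a realization of $q$ to $e$. Then $\varphi(e,\sigma a,c)$ holds and $e\ind{b}\sigma(B)$, so $d(\sigma a,c)$ holds.

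Let $\chi(y)$ isolate $\tp(a/D)$. Since $\tp(ab_0/\partial F_i)$ implies $\tp(ab_0/B_i)$, the formula $\chi$ has a unique completion over $B_ib$. So every solution of $\chi$ is independent from $\acl(B_ib)$ over $D$. Thus, among solutions of $\chi$, the truth value of $d(y,c)$ depends only on $\stp(y/D)$. By compactness, $\chi(y)\wedge d(y,c)$ is equivalent to a formula over $\acl(D)\subseteq F_i$. It is satisfied by $\sigma a$, so it has a solution $a'$ in the model $F_i$. As $e\ind{b}B$, we get $\varphi(e,a',c)$.

(3) The isolated types are dense over $B_i$, and $\tp(b/B_i)$ is isolated, say by $\delta(y)$. Choose an isolated type over $B_i$ containing $\theta(x,y)\wedge\delta(y)$, and substitute $b$ for $y$.
\end{proof}

The next Lemma realizes the square of a space of types as a space of types over another $n$-system, in which the face $F_0$ is unchanged.

\begin{Lemma}\label{double}
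Suppose $F_0$ is atomic, $\theta(x,b)$ is a consistent formula over $B$, and every type in $[\theta]$ is $\ell$-isolated and does not fork over $b$. If $T$ has $(\aleph_0,n-1)$-existence, then there is a non-empty clopen $O\subseteq[\theta]\times[\theta]$ that lies in the closure of the orbit of each of its points, under the diagonal action of $G_0(b)$.
\end{Lemma}

\begin{proof}
Let $u=n\setminus\{0\}$, let $*$ be a new vertex, and put
$$I^*=\{s\subseteq n\cup\{*\}:u\not\subseteq s\}\cup\{u\}.$$
We extend $\Mbar$ to a countable stable system indexed by $I^*$. Choose an elementary map $\tau$ on $B$ that fixes $F_0$ pointwise, with $\tau(B)\ind{F_0}B$. For $s\subsetneq u$, put $M_{s\cup\{*\}}=\tau(M_{s\cup\{0\}})$. By transitivity and Fact~\ref{sys}(1), the system defined so far is stable. Then add countable models $M_{s\cup\{0,*\}}$ for $s\subsetneq u$, in order of size, using Lemma~\ref{new}(2). Let $B^*=M_{I^*}$ and $b'=\tau(b)$.

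Define $M^*_s=M_s$ if $0\notin s$, and $M^*_s=M_{s\cup\{*\}}$ if $0\in s$. By Lemma~\ref{new}(1), $\Mbar^*=(M_s^*:s\in\Pm(n))$ is an $n$-system. Its union is $B^*$, and its $0$-th face is again $F_0$, with the same boundary. Let $\Omega^*\subseteq S(B^*)$ be the space of types containing $\theta(x,b)\wedge\theta(x',b')$.

\medskip\noindent{\bf Claim.} If $(e,e')$ satisfies $\theta(x,b)\wedge\theta(x',b')$, then $\tp(e/B)\vdash\tp(e/B^*)$ and $\tp(e'/\tau B)\vdash\tp(e'/B^*e)$.

\begin{proof}
As $\Pm(n)$ is full in $I^*$, we have $B\TV B^*$. The first assertion follows from $\ell$-isolation and Fact~\ref{tv}. In particular, $e\ind{B}B^*$, so there is a model $M_n\supseteq Be$ with $M_n\ind{B}B^*$. Adding $M_n$ gives a stable system indexed by $I^*\cup\{n\}$, in which $\Pm(u\cup\{*\})$ is full. Thus $\tau B\TV B^*e$. As $\tp(e'/\tau B)$ is $\ell$-isolated too, the second assertion follows.
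\end{proof}

By the Claim, the map
$$\tp(ee'/B^*)\ \longmapsto\ \bigl(\tp(e/B),\ \tau^{-1}\tp(e'/\tau B)\bigr)$$
is a homeomorphism from $\Omega^*$ onto $[\theta]\times[\theta]$. Unique extensions are non-forking, so the Claim also gives $e\ind{b}B^*$ and $e'\ind{b'}B^*e$. Hence no type in $\Omega^*$ forks over $bb'$.

The group $G_0(bb')$ of the system $\Mbar^*$ consists of the elementary permutations of $F_0$ fixing $\partial F_0$ and $b\cap F_0$, extended by the identity. So we may identify it with $G_0(b)$. Its elements commute with $\tau$, so its action on $\Omega^*$ corresponds to the diagonal action. Now apply Lemma~\ref{orbits} to $\Mbar^*$. The formula provided by (3) defines a clopen set $O$, which has the required property by (2).
\end{proof}

\begin{Theorem}\label{key}
If $T$ is superstable and has countable PMOP, then $T$ has $(\aleph_0,n)$-existence for every $n\ge2$.
\end{Theorem}

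\begin{proof}
We argue by induction on $n$. Let $n\ge3$, assume $(\aleph_0,n-1)$-existence, and let $\Mbar$ be a countable $n$-system. By Fact~\ref{atomic}, each $F_i$ has an elementary submodel that contains $\partial F_i$ and is atomic over it. Replacing $F_i$ by this submodel leaves the system stable. So, by two applications of Lemma~\ref{peel}, we may assume that $F_0$ and $F_1$ are atomic.

Suppose the isolated types are not dense over $B$. Among the consistent formulas over $B$ that belong to no isolated type, choose $\theta(x,b)$ of least $R^\infty$-rank. Every consistent formula over $B$ implying $\theta$ has the same rank, so no type in $[\theta]$ forks over $b$. By Lemma~\ref{orbits}(3), after strengthening $\theta$ and adding elements of $B_1$ to $b$, we may assume that $\theta$ isolates a complete type over $B_1b$. Put $\Omega=[\theta]$. It has no isolated points, and by Lemma~\ref{orbits}(2),
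\begin{equation}
\text{every $G_1(b)$-orbit is dense in $\Omega$.}\tag{$*$}
\end{equation}

\noindent{\bf Claim 1.} Every $p\in\Omega$ is $\ell$-isolated.

\begin{proof}
Fix $\varphi(x,y)$. As $B$ is countable and $T$ is stable, the image of $\Omega$ in $S_\varphi(B)$ is a countable compact set, so it has an isolated point. Thus there is a non-empty clopen $U\subseteq\Omega$ on which the $\varphi$-type is constant. By $(*)$, $p\in gU$ for some $g\in G_1(b)$. The $\varphi$-type is constant on $gU$ as well.
\end{proof}

Let $K$ be the closure of the image of $G_0(b)$ in the automorphism group of the Boolean algebra of clopen subsets of $\Omega$, with the topology of pointwise convergence. By Lemma~\ref{orbits}(1), $K$ is profinite. It acts continuously on $\Omega$, so its orbits on $\Omega\times\Omega$ are closed.

\medskip\noindent{\bf Claim 2.} $K$ acts freely on $\Omega$.

\begin{proof}
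As $G_0(b)$ commutes with $G_1(b)$, so does $K$. If $k\in K$ fixes $p$, then it fixes every point of the $G_1(b)$-orbit of $p$. By $(*)$, $k$ is the identity.
\end{proof}

By Claim 1, Lemma~\ref{double} applies. It gives a non-empty clopen $O\subseteq\Omega\times\Omega$ contained in a single $K$-orbit. Choose $(p,q)\in O$. The set $\{q':(p,q')\in O\}$ is open, and by Claim 2 it equals $\{q\}$. So $q$ is isolated, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(4)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(2)\Rightarrow(1)$ hold by Fact~\ref{atomic}. Finally, $(1)\Rightarrow(4)$ is Theorem~\ref{key} together with Corollary~\ref{all}.
\end{proof}

\section{Strictly stable theories}

Fix $n\ge2$. We describe a theory $T_n$ that has $(\aleph_0,k)$-existence for $2\le k\le n$, but not for $k=n+1$. Theorem~\ref{example} will be witnessed by $T_{m+2}$.

\subsection{The theory $T_n$}

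A model of $T_n$ has an algebraically closed field $F$ of characteristic $0$ and an $F$-vector space $V$. There are named subspaces $V=V_0\supseteq V_1\supseteq\cdots$, with each $V_m/V_{m+1}$ infinite-dimensional. Put $V_\infty=\bigcap_m V_m$.

Let $P$ be the space of polynomials $\sum_j v_jt^j$ with $v_j\in V_j$ for all $j$. Let $P^m$ be the subspace of those with all coefficients in $V_m$, and let $P_m=P/P^m\cong\bigoplus_{j<m}V_j/V_m$. We include $V/V_m$ and $P_m$ as sorts. Each $c\in F$ gives an evaluation map $P_m\to V/V_m$. The point of these definitions is that Lagrange interpolation gives the following.
\begin{equation}
\parbox{0.82\textwidth}{If $c_1,\dots,c_r\in F$ are distinct, $v_1,\dots,v_r\in V_m$, and $r\le m$, then there is $f\in P^m$ with $f(c_j)=v_j$ for all $j$.}\tag{$\dagger$}
\end{equation}

A \emph{cell} is a tuple $w=(w_0,\dots,w_n)\in F^{n+1}$. A \emph{side} is an element of $\{0,\dots,n\}\times F^n$, and the $i$-th side of $w$ is $\partial_iw=(i,(w_j)_{j\ne i})$. Distinct cells with the same $i$-th side have distinct $i$-th coordinates. The remaining sorts are fibered over cells and sides, and are subject to these axioms.
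\begin{itemize}
\item Over each cell $w$ there is a $V$-torsor $X(w)$.
\item Over each side $u$ there are $P_m$-torsors $Y_m(u)$, $m\ge1$, with equivariant projections $Y_{m+1}(u)\to Y_m(u)$.
\item For $m\ge1$ there are functions $h_m:X(w)\times\prod_{i\le n}Y_m(\partial_iw)\to V/V_m$. They commute with the projections and satisfy
$$h_m(x+v,y_0+f_0,\dots,y_n+f_n)=h_m(x,y_0,\dots,y_n)+v+\sum_{i\le n}f_i(w_i).$$
\end{itemize}

The \emph{standard model} $S(F,V)$ has $X(w)=V$, $Y_m(u)=P_m$, and $h_m(x,\bar y)=x+\sum_i y_i(w_i)$. In any model, a \emph{thread} over $u$ is a sequence of points of the $Y_m(u)$ compatible with the projections. Threads exist because the projections are onto.

Given a side $u=(i,\cdot)$ and $f\in P$, let $\gamma_{u,f}$ translate each $Y_m(u)$ by $f$, translate $X(w)$ by $-f(w_i)$ whenever $\partial_iw=u$, and fix everything else. Visibly, $\gamma_{u,f}$ is an automorphism.

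The \emph{level} of $v\in V$ is $\sup\{m:v\in V_m\}\le\infty$. A finite set $E\subseteq V$ is \emph{free} if its members of each finite level $m$ are linearly independent modulo $V_{m+1}$, and its members of level $\infty$ are linearly independent. Suppose $E$ is free and $v$ is outside its span. Only finitely many levels occur in a finite-dimensional space, so $v+\mathrm{span}(E)$ has an element of largest level. Adding this element to $E$ preserves freeness.

\begin{Definition}
A \emph{frame} consists of:
\begin{itemize}
\item a finitely generated subfield $k\subseteq F$ and a free set $E$;
\item a finite set $W$ of cells over $k$, and a finite set $U$ of sides over $k$ containing all sides of members of $W$;
\item an integer $m\ge\max(1,|W|)$, and points $x_w\in X(w)$ and $y_u\in Y_m(u)$, for $w\in W$ and $u\in U$, such that $h_m(x_w,y_{\partial_0w},\dots,y_{\partial_nw})=0$ for all $w\in W$.
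\end{itemize}
A \emph{similarity} between two frames with the same $m$ is an isomorphism of their fields that matches their cells and sides, together with a level-preserving bijection of their free sets.
\end{Definition}

A frame \emph{names} the elements obtained from it by field operations, linear combinations, formation of polynomials, projections, and translations. The level of a linear combination of a free set is the least level of a vector occurring in it. It follows that a similarity induces a partial isomorphism between the named elements.

\begin{Lemma}\label{bf}
Let $M,M'$ be models of $T_n$. Suppose $\mathrm{trdeg}(F)$ is either the same in both or infinite in both, and likewise for $\dim(V_\infty)$. Then the similarities between frames of $M$ and $M'$ form a back-and-forth system. Also, every finite tuple of any model is named by a frame.
\end{Lemma}

\begin{proof}
Consider five ways to extend a frame: adjoin an element to $k$, add a vector to $E$, add a side to $U$, increase $m$ by one, and add a cell to $W$. The first two can be matched in the other model by our hypotheses. The third is trivial.

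To increase $m$, lift each $y_u$ arbitrarily to $Y_{m+1}(u)$. The resulting values of $h_{m+1}$ on the cells in $W$ lie in $V_m/V_{m+1}$. By $(\dagger)$, we can make them all zero by translating the lifts over the sides $(0,\cdot)$ by elements of $P^m$. The translated points still project to the $y_u$.

To add a cell $w$, first make its sides belong to $U$ and make $m>|W|$. Then translate any point of $X(w)$ to make the value of $h_m$ zero.

So each extension can be performed in either model. Every element is a field element, a vector or polynomial (possibly in a quotient sort), or a translate of a point that such extensions can supply. Hence it is named after finitely many extensions.
\end{proof}

\begin{Proposition}\label{basic}
\begin{enumerate}
\item $T_n$ is complete, small, and stable, but not superstable.
\item Suppose $N\subseteq M$ are models of $T_n$, and every set that is free in $N$ is free in $M$. Then $N\preceq M$.
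\item Finite tuples of a model that have the same type have the same $L_{\infty,\omega}$-type. Consequently, $T_n$ has NOTOP.
\end{enumerate}
\end{Proposition}

\begin{proof}
Applying Lemma~\ref{bf} to $\aleph_1$-saturated elementary extensions shows that $T_n$ is complete and that similar frames in any two models have the same type. There are countably many frames up to similarity, so $T_n$ is small. We also get (2), since a frame of $N$ is a frame of $M$.

The standard model is interpretable in $(F,V,V_m)_{m<\omega}$. Each finite reduct of that structure is interpretable in $F$ together with finitely many pure $F$-vector spaces, so it is stable. Hence $T_n$ is stable. The chain of subgroups $V_m$ shows that it is not superstable.

For (3), suppose $\tp(a)=\tp(b)$ in $M$. By smallness there is a model prime over $a$ inside $M$, and it contains a frame naming $a$. Since that model is prime, the map $a\mapsto b$ extends to an elementary embedding of it into $M$. This gives a similar frame naming $b$, and Lemma~\ref{bf} applies with $M'=M$.

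So whether $M$ realizes a type $p(\bar x,a,b)$ depends only on $\tp(ab)$. By stability, every sufficiently long sequence $(a_\alpha)$ contains terms with $\alpha<\beta$ and $\tp(a_\alpha a_\beta)=\tp(a_\beta a_\alpha)$. Thus omitting $p$ cannot code a long linear order.
\end{proof}

\subsection{Existence in low dimensions}

\begin{Proposition}\label{exist}
If $2\le k\le n$, there is an atomic model over the union of every $k$-system of models of $T_n$, of any size.
\end{Proposition}

\begin{proof}
Let $B$ be the union of the $k$-system $\Mbar$. Put $F^*=F\cap\acl(B)$, and let $V^*$ be the $F^*$-span of $V\cap B$. A minimal linear dependence among vectors of $V^*$, whether exact or modulo some $V_m$, can be normalized to have coefficients definable over those vectors. These coefficients lie in $F^*$. So subsets of $V^*$ that are free over $F^*$ are free in $\C$.

Call a cell or side over $F^*$ \emph{old} if it lies in some $M_s$, and \emph{new} otherwise. As $M_s\cap M_t=M_{s\cap t}$, an old one lies in a least $M_s$. Choose a thread $(y_{u,m})_m$ over each side $u$ and a point $x_w$ over each cell $w$, as follows. If $u$ or $w$ is old, choose inside that least $M_s$. If $u$ is new, choose any thread in $\C$. If $w$ is new, use saturation to choose $x_w$ with
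$$h_m(x_w,y_{\partial_0w,m},\dots,y_{\partial_nw,m})=0\quad\text{for all }m.$$
Let $N$ consist of $F^*$, $V^*$, the associated quotient sorts, and all translates of the chosen points by vectors and polynomials over $V^*$. Then $N$ contains $B$ and is closed under each $h_m$. By Proposition~\ref{basic}(2), $N\preceq\C$.

Every finite tuple of $N$ is definable over $BF^*$ and a tuple $z=(x_w,y_{u,m}:w\in W,\ u\in U)$. Here $W$ is a finite set of new cells, $U$ is a finite set of new sides containing all new sides of members of $W$, and $m\ge|W|$. Since $F^*$ is algebraic over $B$, it suffices to show that $\tp(z/BF^*)$ is isolated.

Consider the formula saying that the entries of $z$ lie in the right fibers and that $h_m$ vanishes on each $w\in W$, with the chosen points over old sides as parameters. Let $z'=(x_w',y_u')$ be another solution. We find an automorphism over $BF^*$ sending $z'$ to $z$.

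If $u$ is new, then no cell with side $u$ is old, so every $\gamma_{u,f}$ fixes $BF^*$ pointwise. After applying such automorphisms, we may assume $y_u'=y_{u,m}$ for all $u\in U$. Then $x_w'-x_w\in V_m$ for each $w\in W$.

Every new cell $w$ has a new side. To see this, for each $j<k$ choose a coordinate of $w$ outside $M_{k\setminus\{j\}}$. As $k\le n$, some side of $w$ retains all of these coordinates, and that side is new. Fix one new side $\rho(w)$ of each $w\in W$. For $u=(i,\cdot)\in U$, use $(\dagger)$ to choose $f_u\in P^m$ such that, for all $w\in W$ with $\partial_iw=u$,
$$f_u(w_i)=\begin{cases}x_w'-x_w&\text{if }\rho(w)=u,\\ 0&\text{otherwise.}\end{cases}$$
The product of the $\gamma_{u,f_u}$ fixes every $y_{u,m}$ and sends each $x_w'$ to $x_w$.
\end{proof}

By Fact~\ref{atomic}, $T_n$ has $(\aleph_0,k)$-existence for $2\le k\le n$. Induction on $j$, using Proposition~\ref{step}, now gives the following.

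\begin{Corollary}\label{low}
$T_n$ has $(\aleph_j,k)$-existence whenever $k\ge2$ and $j+k\le n$. In particular, it has $(\aleph_{n-2},2)$-existence.
\end{Corollary}

\subsection{Failure at $\aleph_{n-1}$}

\begin{Proposition}\label{fail}
There is an independent triple of models of $T_n$ of size $\aleph_{n-1}$ with no prime model over $M_1M_2$.
\end{Proposition}

\begin{proof}
Let $K_0$ be an algebraically closed field of characteristic $0$ and size $\aleph_{n-1}$, and let $a,b$ be algebraically independent over it. Let $K_1$, $K_2$, $K_3$ be the algebraic closures of $K_0(a)$, $K_0(b)$, $K_0(a,b)$, with $K_1,K_2\subseteq K_3$. Fix a linear order on $K_0$, and let $\Lambda=[K_0]^{n-1}$. For $d\in\Lambda$, let $w_d$ be the cell $(a,b,d)$, with $d$ listed in increasing order.

For $i\le3$, let $V^i$ be the $K_i$-vector space with basis $\{e_{d,j}:d\in\Lambda,\ j<\omega\}$, where $V^i_m$ is spanned by the $e_{d,j}$ with $j\ge m$. Put $M_i=S(K_i,V^i)$. The inclusions among these models are elementary by Proposition~\ref{basic}(2), and we take $M_3\preceq\C$.

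We check that $M_1\ind{M_0}M_2$. Given finite tuples from $M_1$ and $M_2$, choose $k\subseteq K_0$ of finite transcendence degree such that all of their coordinates are algebraic over $k(a)$ and $k(b)$, respectively. Some automorphism of $K_3$ fixes the algebraic closure of $k(b)$ pointwise and sends $a$ into $K_0$. The induced automorphism of $M_3$ fixes the second tuple and moves the first into $M_0$. So $\tp(M_1/M_2)$ is finitely satisfiable in $M_0$.

Put $B=M_1M_2$. For each $d\in\Lambda$, choose a vector $e_d$ in $\C$ with
$$e_d\equiv\sum_{j<m}e_{d,j}\pmod{V_m}\quad\text{for all }m.$$
Let $N$ be obtained from $M_3$ by replacing each fiber $X(w_d)$ by its translate by $e_d$. These fibers do not meet $B$, so $B\subseteq N$. The set $N$ is closed under each $h_m$, so $N\preceq\C$ by Proposition~\ref{basic}(2).

Both $M_3$ and $N$ are minimal over $B$. Indeed, an elementary submodel containing $B$ contains $K_3$ and $V^3$, and it meets every torsor. A prime model over $B$ would therefore embed onto each of them. So it suffices to show that there is no isomorphism $\sigma:M_3\to N$ over $B$.

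Suppose there is one. It fixes each $w_d$ and its sides. For such a side $u$, it sends the zero of $Y_m(u)$ to some $f_{u,m}\in P_m(M_3)$. It sends the zero of $X(w_d)$ to $e_d+v_d$, for some $v_d\in V^3$. The sides $\partial_0w_d$ and $\partial_1w_d$ lie in $M_2$ and $M_1$, so $f_{u,m}=0$ for these. Since $\sigma$ preserves $h_m$,
\begin{equation}
\sum_{j<m}e_{d,j}+v_d+\sum_{i=2}^{n}f_{\partial_iw_d,\,m}\bigl((w_d)_i\bigr)\equiv0\pmod{V_m}.\tag{$\ddagger$}
\end{equation}

Write the coefficients of each $f_{u,m}$ in the basis $\{e_{d,j}:j<m\}$ of $V^3/V^3_m$. For $d'\in[K_0]^{n-2}$, let $g(d')$ be the union of all $d\in\Lambda$ such that some $e_{d,j}$ occurs in some $f_{u,m}$ with $u$ of the form $(i,(a,b,d'))$. Each $g(d')$ is countable. By Fact~\ref{free}, there is $d\in\Lambda$ with $c\notin g(d\setminus\{c\})$ for all $c\in d$. For this $d$, no $e_{d,j}$ occurs in the last sum of $(\ddagger)$. Choose $j$ such that $e_{d,j}$ does not occur in $v_d$, and take $m>j$. Then $e_{d,j}$ has coefficient $1$ on the left side of $(\ddagger)$, a contradiction.
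\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Take $T_{m+2}$. Clauses (1) through (4) are, in order, Proposition~\ref{basic}, Proposition~\ref{exist} with $k=2$, Corollary~\ref{low}, and Proposition~\ref{fail}.
\end{proof}

Finally, $T_n$ does not have $(\aleph_0,n+1)$-existence, since otherwise Proposition~\ref{step} would give $(\aleph_{n-1},2)$-existence. So the properties of $(\aleph_0,n)$-existence form a strict hierarchy for stable theories, and Theorem~\ref{key} says that this hierarchy collapses for superstable ones.

\appendix
\section{Appendix}

\subsection{Isolation}

A \emph{construction sequence} over $A$ is a well-ordered sequence in which each term has an isolated type over $A$ and the earlier terms. A model is \emph{constructible} over $A$ if it consists of $A$ and such a sequence. The following facts are classical; see Chapter IV of \cite{Shc}.

\begin{Fact}\label{atomic}
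\begin{enumerate}
\item A constructible model over $A$ is prime and atomic over $A$.
\item If $A\subseteq B\subseteq C$, with $B$ atomic over $A$ and $C$ atomic over $B$, then $C$ is atomic over $A$.
\item For countable $A$, the following are equivalent: the isolated types are dense over $A$; there is an atomic model over $A$; there is a prime model over $A$; there is a constructible model over $A$.
\item A countable model that is atomic over $A$ is atomic over $Ab$ for every finite tuple $b$ from it. Any two of its finite tuples with the same type over $A$ are conjugate by an automorphism over $A$.
\end{enumerate}
\end{Fact}

A type $p\in S(A)$ is \emph{$\ell$-isolated} if, for every $\varphi(x,y)$, some formula in $p$ decides all instances of $\varphi$ over $A$. For $A\subseteq B$, we write $A\TV B$ if every formula over $A$ satisfied by a tuple from $B$ is satisfied by a tuple from $A$. If $M\subseteq A$ is a model and $A\ind{M}C$, then $A\TV AC$ by finite satisfiability. The next Fact is immediate from the definitions; compare the Appendix of \cite{LU}.

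\begin{Fact}\label{tv}
Suppose $A\TV B$. A formula over $A$ that decides all instances of $\varphi$ over $A$ decides all instances over $B$. Hence an isolated or $\ell$-isolated type over $A$ has a unique extension to $B$, and this extension does not fork over $A$. A formula isolating a type over $A$ isolates its extension to $B$, and a construction sequence over $A$ is one over $B$.
\end{Fact}

\subsection{Stable systems}

The following are from Section XII.2 of \cite{Shc}; see also Section 3.4 of \cite{BHP}.

\begin{Fact}\label{sys}
Let $(M_s:s\in I)$ be a system of models of a stable theory.
\begin{enumerate}
\item Suppose $(s_\alpha)$ is a well-ordering of $I$ in which every set comes after its proper subsets. If $M_{s_\alpha}\ind{M_{<s_\alpha}}\bigcup_{\beta<\alpha}M_{s_\beta}$ for all $\alpha>0$, then the system is stable.
\item If the system is stable and $J,K$ are subcomplexes, then $M_J\ind{M_{J\cap K}}M_K$. In particular, $M_s\cap M_t=M_{s\cap t}$.
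\item If the system is stable and $J$ is a full subcomplex, then $M_J\TV M_I$.
\end{enumerate}
\end{Fact}

\subsection{Free sets}

This is a form of Kuratowski's theorem \cite{Kur}.

\begin{Fact}\label{free}
If $|C|=\aleph_{r+1}$ and $g$ assigns a countable subset of $C$ to each member of $[C]^r$, then there is $d\in[C]^{r+1}$ with $c\notin g(d\setminus\{c\})$ for all $c\in d$.
\end{Fact}

\begin{proof}
This is clear for $r=0$. For $r>0$, take $C'\subseteq C$ of size $\aleph_r$, and choose $c$ outside $C'$ and outside all $g(d')$ with $d'\in[C']^r$. Apply the inductive hypothesis to $d''\mapsto g(d''\cup\{c\})\cap C'$, and add $c$ to the resulting set.
\end{proof}

\end{document}
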